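\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\begin{document}
\title{Spectral Radius of Hereditarily Bounded Graphs: A Short Proof of Guiduli's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph has the property $P_{t,r}$ if each of its subgraphs on $h\geq t$ vertices has at most $th+r$ edges. Guiduli conjectured, and Li, Wang and Zhai proved, that the spectral radius of such a graph on $n$ vertices exceeds $\sqrt{\lfloor t\rfloor n}$ by at most a constant. We give a one-page proof, which uses a single edge count and yields an explicit constant for every $n$. We then derive a short proof of their structure theorem: for $t\geq1$ and large $n$, every extremal graph is the join of $K_{\lfloor t\rfloor}$ with either a star forest or a triangle together with isolated vertices.

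\medskip
\noindent{\bf AMS Classification:} 05C50; 05C35
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $|G|$ for the order of a graph $G$, $e(G)$ for its size, $G[S]$ for the subgraph induced by $S$, and $G_1\nabla G_2$ for the join of $G_1$ and $G_2$. The spectral radius $\rho(G)$ is the largest eigenvalue of the adjacency matrix $A(G)$. We put $[m]=\{1,\dots,m\}$ and regard $K_1$ as a star.

Following Guiduli \cite{Guiduli}, we say that $G$ has the {\it Hereditarily Bounded Property} $P_{t,r}$ if $e(H)\leq t|H|+r$ whenever $H$ is a subgraph of $G$ with $|H|\geq t$. Throughout, $t$ and $r$ are real numbers, and
\[
t>0,\qquad k=\lfloor t\rfloor,\qquad t_0=k+1-t\in(0,1],\qquad s=\binom{k+1}{2}+r\geq0 .
\]
Guiduli settled the integer case in 1996; we quote his result from \cite{LWZ}.

\begin{theorem}[\cite{Guiduli}]
If $t$ is an integer, then every $n$-vertex graph $G$ with the property $P_{t,r}$ satisfies $\rho(G)\leq\sqrt{tn}+\sqrt{2s}+(t-1)/2$.
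\end{theorem}

For real $t$, he conjectured a bound of the form $\sqrt{\lfloor t\rfloor n}+c(s,t)$. This is the main theorem of Li, Wang and Zhai \cite{LWZ}. Their proof first establishes a stability theorem, by analysing three thresholds for the Perron entries in the manner of Cioab\u{a}, Desai and Tait \cite{CDT}. It then moves edges to show that a large extremal graph contains $K_{k,n-k}$, and reads off the bound from this structure.

We prove the bound directly, in the following explicit form.

\begin{theorem}\label{main}
Let $t>0$ and $r\geq-\binom{\lfloor t\rfloor+1}{2}$. Every $n$-vertex graph $G$ with the property $P_{t,r}$ satisfies
\[
\rho(G)\leq\sqrt{\lfloor t\rfloor n}+c(s,t),\qquad\text{where}\quad
c(s,t)=\lfloor t\rfloor+\frac{2(s+t)}{\lfloor t\rfloor+1-t}.
\]
\end{theorem}

The idea is to list the vertices by decreasing Perron entry and to mark, at each vertex, the edges to its first $k$ earlier neighbours. The marked edges contribute at most $\sqrt{kn}+k$ to $\rho(G)$. Since $t<k+1$, only $O(m)$ unmarked edges meet the first $m$ vertices, and so the unmarked edges contribute $O(1)$. No stability theorem or extremal graph is needed.

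Orienting and splitting the edges of a sparse graph to bound its spectral radius is a known approach; see Hayes \cite{Hayes} and Dvo\v{r}\'ak and Mohar \cite{DM}. Summation over the level sets of the Perron vector was used by Cai, Zeng and Zhang \cite{CZZ} for Guiduli's problem on superlinear size constraints. What we add is the marking rule and the count in Claim \ref{count}.

Stability now follows from the proof of the bound in a few lines. This also shortens the proof of the structure theorem of \cite{LWZ}, which we state with the standing assumptions of that paper made explicit.

\begin{theorem}[\cite{LWZ}]\label{structure}
Let $t\geq1$ and let $n$ be sufficiently large in terms of $t$ and $r$. If $G$ has the largest spectral radius among $n$-vertex graphs with the property $P_{t,r}$, then $G\cong K_k\nabla F$, where $F$ is a star forest or $K_3\cup(n-k-3)K_1$.
\end{theorem}

Section \ref{sec2} contains the whole proof of Theorem \ref{main}. Theorem \ref{structure} is proved in Section \ref{sec3}.

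\section{Proof of Theorem \ref{main}}\label{sec2}

Since $\rho(G)\leq n-1$, we may assume that $n>k$. Let $X$ be a non-negative unit eigenvector for $\rho(G)$, and label the vertices $1,\dots,n$ so that $x_1\geq\dots\geq x_n$. We write every edge as $ij$ with $i<j$, and call $i$ its {\it head} and $j$ its {\it tail}. For each vertex $j$, {\it mark} the $k$ edges with tail $j$ that have the smallest heads, or all edges with tail $j$ if there are fewer than $k$. Let $R$ be the set of unmarked edges, let $f_m$ be the number of edges of $R$ with head in $[m]$, and put $C=(s+t)/t_0$.

\begin{claim}\label{count}
$f_m\leq Cm$ for every $m\in[n]$.
\end{claim}

\begin{proof}
Assume that $f_m>0$, and let $T$ be the set of tails of these $f_m$ edges, so that $1\leq|T|\leq f_m$. Each $j\in T$ is the tail of an unmarked edge $ij$ with $i\leq m$. It is therefore also the tail of $k$ marked edges, whose heads are smaller than $i$ and so lie in $[m]$. Hence $G[[m]\cup T]$ has at least $f_m+k|T|$ edges. Its order is at least $k+2>t$ and at most $m+|T|$, so $P_{t,r}$ gives
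\[
f_m+k|T|\leq t(m+|T|)+r .
\]
Thus $f_m\leq tm+r+(t-k)f_m$, that is, $t_0f_m\leq tm+r\leq(s+t)m$.
\end{proof}

Put $x_{n+1}=0$. By Claim \ref{count} and summation by parts,
\[
\sum_{ij\in R}x_ix_j\leq\sum_{ij\in R}x_i^2
=\sum_{m=1}^nf_m\,(x_m^2-x_{m+1}^2)
\leq C\sum_{m=1}^nm\,(x_m^2-x_{m+1}^2)=C .
\]

For the marked edges, let $a=\sum_{i\leq k}x_i$ and $b=\sum_{j>k}x_j$. Those with tail in $[k]$ lie inside $[k]$, and contribute at most $a^2/2$ to $\sum x_ix_j$. Those with a given tail $j>k$ have at most $k$ heads, and contribute at most $ax_j$. Therefore
\begin{equation}\label{key}
\rho(G)=2\sum_{ij\in E(G)}x_ix_j\leq a^2+2ab+2C .
\end{equation}
With $p=\sum_{i\leq k}x_i^2$, the Cauchy--Schwarz inequality gives $a^2\leq kp\leq k$ and $b^2\leq n(1-p)$. Hence $2ab\leq2\sqrt{p(1-p)}\sqrt{kn}\leq\sqrt{kn}$, and \eqref{key} yields $\rho(G)\leq\sqrt{kn}+k+2C$. \qed

\section{Characterization of extremal graphs}\label{sec3}

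In this section $t\geq1$ and $r$ are fixed and $n\to\infty$. The potential $\eta$ and the graph modifications below are adapted from \cite{LWZ}; all the facts that we need about them are proved here. We start with three lemmas.

\begin{lemma}\label{add}
If $G-w$ has the property $P_{t,r}$ and $d_G(w)\leq k$, then $G$ has the property $P_{t,r}$.
\end{lemma}

\begin{proof}
Let $H$ be a subgraph containing $w$ with $|H|\geq t$. If $|H|\geq k+2$, then $e(H)\leq e(H-w)+k\leq t|H|+r$. Otherwise $|H|\in\{k,k+1\}$, and $e(H)\leq\binom{|H|}{2}=k|H|-\binom{k+1}{2}\leq t|H|+r$.
\end{proof}

For a graph $F$, let $\eta(F)=e(F)-(t-k)|F|$. Call a component $D$ of $F$ {\it positive} if $\eta(D)>0$, and let $\eta^+(F)$ be the sum of $\eta$ over the positive components. Put $g_0=tk+r-\binom k2$, and note that $g_0\geq s\geq0$.

\begin{lemma}\label{join}
(i) If $|Q|=k$ and $Q\nabla F$ has the property $P_{t,r}$, then $\eta^+(F)\leq tk+r-e(Q)$.

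(ii) $K_k\nabla F$ has the property $P_{t,r}$ if and only if $\eta^+(F)\leq g_0$.
\end{lemma}

\begin{proof}
For $H=Q\nabla F'$, the inequality $e(H)\leq t|H|+r$ reads $\eta(F')\leq tk+r-e(Q)$. Taking $F'$ to be the union of the positive components gives (i); if there are none, (i) follows from $g_0\geq0$. This also gives one direction of (ii).

Conversely, suppose that an induced subgraph $H$ of $K_k\nabla F$ has $|H|\geq t$ and $e(H)>t|H|+r$. Adding a missing vertex of $K_k$ adds $|H|\geq t$ edges, so we may assume that $H=K_k\nabla F'$. Then $\eta(F')>g_0$. Adding to $F'$ a vertex of $F$ with a neighbour in $F'$ raises $\eta$ by at least $t_0$, so we may assume that $F'$ is a union of components. Hence $\eta^+(F)\geq\eta(F')>g_0$.
\end{proof}

The next lemma is a special case of a theorem of Zhang \cite{Zhang}, and we prove it with his walk series.

\begin{lemma}\label{walk}
Let $|F|=n-k$, and let $D$ be a union of components of $F$ with $|D|=O(1)$. Obtain $F'$ by replacing $D$ with a graph $D'$ of the same order and size but with a larger sum of squared degrees. Then $\rho(K_k\nabla F')>\rho(K_k\nabla F)$ for large $n$.
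\end{lemma}

\begin{proof}
Write $\rho=\rho(K_k\nabla F)$ and $\rho'=\rho(K_k\nabla F')$. For $\lambda>\rho(F)$, consider the decreasing function
\[
\varphi_F(\lambda)=\mathbf 1^T(\lambda I-A(F))^{-1}\mathbf 1
=\sum_{\ell\geq0}\frac{\mathbf 1^TA(F)^\ell\mathbf 1}{\lambda^{\ell+1}}
=\frac{|F|}{\lambda}+\frac{2e(F)}{\lambda^2}+\frac{\sum_vd_F(v)^2}{\lambda^3}+\cdots .
\]
By symmetry, we can scale the Perron vector of $K_k\nabla F$ to equal $1$ on $K_k$. Its restriction $Z$ to $F$ satisfies $\rho Z=A(F)Z+k\mathbf 1$ and $\rho=k-1+\mathbf 1^TZ$. Thus $\rho=k-1+k\varphi_F(\rho)$, and likewise $\rho'=k-1+k\varphi_{F'}(\rho')$. If $\rho'\leq\rho$, then $\varphi_{F'}(\rho)\leq\varphi_{F'}(\rho')\leq\varphi_F(\rho)$. But $\rho\geq\sqrt{k(n-k)}\to\infty$, so
\[
\varphi_{F'}(\rho)-\varphi_F(\rho)=\varphi_{D'}(\rho)-\varphi_D(\rho)\geq\rho^{-3}-O(\rho^{-4})>0,
\]
a contradiction.
\end{proof}

Now let $G$ be an extremal graph, and keep the notation $X$, $a$, $b$ of Section \ref{sec2}. By Lemma \ref{join}, the graph $K_k\nabla(n-k)K_1$ has the property $P_{t,r}$, so $\rho(G)\geq\sqrt{k(n-k)}$.

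\begin{claim}\label{stable}
$x_k=1/\sqrt{2k}+o(1)$ and $x_{k+1}=o(1)$.
\end{claim}

\begin{proof}
By \eqref{key}, $2ab\geq(1-o(1))\sqrt{kn}$. Let $Y$ have entries $1/\sqrt{2k}$ on $[k]$ and $1/\sqrt{2n}$ elsewhere. Then $\|Y\|\leq1$, and the AM--GM inequality gives
\[
X^TY=\frac{a}{\sqrt{2k}}+\frac{b}{\sqrt{2n}}\geq\Big(\frac{2ab}{\sqrt{kn}}\Big)^{1/2}\geq1-o(1).
\]
Hence $\|X-Y\|=o(1)$.
\end{proof}

\begin{claim}\label{clique}
$G=K_k\nabla F$, where every component of $F$ has order $O(1)$ and all but $O(1)$ components are trees.
\end{claim}

\begin{proof}
Let $U$ be the set of common neighbours of $[k]$, and suppose that $W=V(G)\setminus([k]\cup U)$ is non-empty. By $P_{t,r}$, some $w\in W$ has at most $2(s+t)$ neighbours in $W$. If $w$ has $d$ neighbours in $U$, then $G$ contains $K_{k+1,d}$, so $(k+1)d\leq t(k+1+d)+r$ and $d=O(1)$.

Obtain $G'$ by changing the neighbourhood of $w$ to $[k]$. It has the property $P_{t,r}$ by Lemma \ref{add}, and Claim \ref{stable} gives
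\[
\delta:=(A(G')X)_w-\rho(G)x_w\geq x_k-O(1)\,x_{k+1}>0 .
\]
Now $X^TA(G')X=\rho(G)+2\delta x_w\geq\rho(G)\geq\rho(G')$. So $X$ is an eigenvector of $A(G')$ for the eigenvalue $\rho(G)$, which contradicts $\delta>0$. Hence $W=\emptyset$, and $G=Q\nabla F$ with $V(Q)=[k]$.

By Lemma \ref{join}(i), $\eta^+(F)=O(1)$. Each component $D$ of $F$ satisfies
\[
\eta(D)=t_0|D|+\big(e(D)-|D|\big)\geq t_0|D|-1 .
\]
Thus $|D|=O(1)$, and $D$ is positive unless it is a tree. In particular, the values $\eta(D)$ lie in a finite set independent of $n$, so only $O(1)$ components are positive.

Suppose that $Q$ is not complete. Add its missing edges and delete the $O(1)$ edges of the positive components. The new graph has the property $P_{t,r}$ by Lemma \ref{join}(ii), while $X^TAX$ increases by at least $2x_k^2-O(1)\,x_{k+1}^2>0$. This contradicts the choice of $G$.
\end{proof}

\begin{claim}\label{meet}
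If $D$ is a union of at most two components of $F$ and $e(D)\geq|D|-1$, then every two edges of $D$ share a vertex.
\end{claim}

\begin{proof}
By Claim \ref{clique}, $F$ has $\Omega(n)$ tree components. Add $e(D)-|D|+1=O(1)$ further tree components to $D$, obtaining a graph $D_1$ with $m=O(1)$ edges and $m+1$ vertices. If $D$ has two disjoint edges, then
\[
\sum_vd_{D_1}(v)^2=\sum_{uv\in E(D_1)}\big(d_{D_1}(u)+d_{D_1}(v)\big)<m(m+1)=\sum_vd_{K_{1,m}}(v)^2 .
\]
By Lemma \ref{walk}, replacing $D_1$ with $K_{1,m}$ increases $\rho(G)$. Since $\eta(K_{1,m})=\eta(D_1)$, we have $\eta^+(K_{1,m})=\max\{0,\eta(D_1)\}\leq\eta^+(D_1)$. So the replacement preserves $P_{t,r}$ by Lemma \ref{join}(ii), a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{structure}.}
Applying Claim \ref{meet} to a single component shows that each component of $F$ is a star or a triangle. If one of them is a triangle, then the claim applies to its union with any other component, and shows that the other component has no edge. \qed

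\section{Concluding remarks}

Li, Wang and Zhai go on to specify when the triangle occurs and which star sizes appear in $F$. We have not treated these refinements of Theorem \ref{structure}. We note, however, that the formula for the star sizes in \cite[Theorem 4.2]{LWZ} needs an adjustment for some parameters.

Take $t=11/7$, $r=-3/7$ and $n$ large and even, so that $k=1$ and $g_0=8/7$. The formula gives $F=4K_{1,2}\cup K_1\cup\frac{n-14}{2}K_2$. Replace $4K_{1,2}\cup K_1$ with $K_{1,4}\cup4K_2$. As $\eta(K_{1,4})=8/7$ and $\eta(K_2)<0$, the join keeps the property $P_{t,r}$. Both graphs have $13$ vertices and $8$ edges, while the sum of squared degrees rises from $24$ to $28$. By Lemma \ref{walk}, the spectral radius increases. Theorems \ref{main} and \ref{structure} are not affected by this example.

\end{document}
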